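\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Rea}{\mathscr{R}}
\newcommand{\Mal}{\mathscr{M}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vp}{V_0^{(\perp)}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
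\newcommand{\pa}{\partial}

\begin{document}

\title[Long-time behaviour of UFG diffusions]{Long-time behaviour of UFG diffusions: a necessary and sufficient condition for exponential loss of memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusions on $\R^N$ that satisfy the UFG condition, under which the H\"ormander condition may fail at every point. The noise then acts along the leaves of a singular foliation, and there can be many invariant measures. Cass, Crisan, Dobson and Ottobre proved weak convergence to one of them, assuming two obtuse angle conditions with large constants, two tightness conditions and the convergence of an auxiliary ODE. We remove these assumptions as follows. i) The semigroup loses memory along the leaves, exponentially fast and uniformly in space, if and only if two deterministic conditions hold: dissipativity at large distances and a form of approximate controllability. ii) In that case the law of the process is exponentially close, in total variation, to a family of measures transported by the flow of the drift. The flow may be convergent, periodic, chaotic or unbounded. iii) We determine all invariant measures and their exact basins of attraction. iv) The first order obtuse angle condition, with any positive constant, implies our conditions. Under it, the invariant measures of the SDE are in bijection with those of the noiseless ODE, and the SDE converges in law if and only if the ODE converges.

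\smallskip
\noindent{\sc AMS Classification (MSC 2020).} 60H10, 60H07, 60J60, 37A25, 93B05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and scope of the paper}
Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$, let $B$ be a $d$-dimensional Brownian motion, and let $X_t=X_t^{(x)}$ solve the Stratonovich equation
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sqrt2\sum_{i=1}^dV_i(X_t)\circ dB^i_t,\qquad X_0=x .
\end{equation}
We write $p_t^x$ for the law of $X_t^{(x)}$ and $\cP_t$ for the semigroup. The UFG condition of Kusuoka and Stroock (see \cite{Kus}) asks that finitely many iterated brackets $V_{[\alpha]}$, among them $V_1,\dots,V_d$, generate a module which is stable under bracketing with $V_0,\dots,V_d$. These fields need not span $\R^N$ anywhere. Their integral manifolds, which we call \emph{leaves}, partition $\R^N$ and may have different dimensions. The noise moves the process along the leaves, and the drift carries one leaf to another. Uniqueness of the invariant measure therefore cannot be expected. The problem is to find all the invariant measures and to decide which one, if any, attracts a given initial datum.

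Crisan and Ottobre \cite{CO} showed that the derivatives $V_{[\alpha]}\cP_tf$ decay exponentially under the \emph{Obtuse Angle Condition} (OAC), a sign condition on $[V_{[\alpha]},V_0]$, provided that its constant is large enough. On this basis Cass, Crisan, Dobson and Ottobre \cite{CCDO} obtained the general convergence theorem for UFG diffusions; see also \cite{Dob}. Let $\vp$ be the component of $V_0$ orthogonal to the leaves. In addition to the UFG condition, \cite[Theorem 7.9]{CCDO}\footnote{Statements from \cite{CCDO} are numbered as in the arXiv version.} assumes:
\begin{itemize}
\item the OAC and a second order version of it, both with large constants;
\item that $\vp$ is Lipschitz;
\item that $X_t$ is tight, and that $e^{-t\vp}X_t$ is tight inside the initial leaf;
\item that the integral curves of $\vp$ issued from the initial leaf converge to points of a single leaf $S$, and that the limit depends continuously on the starting point.
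\end{itemize}
The conclusion is that $p_t^x$ converges weakly to an invariant measure associated with $S$. No rate is given, the criterion is only sufficient, and periodic or chaotic driving curves are left open. Crisan, Dobson and Ottobre \cite{CDO} later gave sufficient conditions for derivative decay under a space-dependent OAC, assuming a special commutator structure in dimension greater than one.

Much more is known when $\R^N$ is a single leaf. Mixing can then be deduced from controllability and a Lyapunov function \cite{MSH,Shi}. Wasserstein contraction is known under curvature conditions \cite{Bau} and, for several classes of equations, under dissipativity at large distances \cite{Ebe,LW,Mon}. For time-inhomogeneous equations, periodic measures and entrance measures are constructed by Harris' method in \cite{FZZ,FQZ}. As far as we know, none of these works treats a singular foliation, and no necessary and sufficient condition for UFG diffusions has been given. This paper provides one.

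\subsection{Main results}
We measure distances inside a leaf by the control distance $\rho$ of the fields $V_{[\alpha]}$. We compare the diffusion with the flow $\phi_t=e^{tV_0}$ of the full drift, rather than with the flow of $\vp$. Our two conditions, stated in Hypothesis \ref{hyp}, involve no probability:
\begin{itemize}
\item[{[H.1]}] the flow $\phi_t$ contracts large $\rho$-distances;
\item[{[H.2]}] two points of a leaf can be steered close to each other by bounded controls.
\end{itemize}
The results are as follows.

\smallskip
{\bf i)} By Theorem \ref{thm:main}, [H.1] and [H.2] hold \emph{if and only if} $\rho$-Lipschitz constants decay exponentially under $\cP_t$. In that case there is a weakly continuous family of probability measures $(\mu_y)_{y\in\R^N}$, with $\mu_y$ carried by the leaf of $y$, such that
\begin{equation}\label{intro}
\tv{p_t^x-\mu_{\phi_tx}}\le Ce^{-\lambda t}\qquad\text{for all }x\in\R^N,\ t\ge0 .
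\end{equation}
We assume no tightness, no regularity of $\vp$, and nothing about the convergence of $\phi_tx$.

\smallskip
{\bf ii)} By Theorem \ref{thm:basin}, $p_t^x$ converges if and only if the trajectory $\phi_tx$ is bounded and its $\omega$-limit set has finite $\rho$-diameter. By Theorem \ref{thm:inv}, the invariant measures are exactly the mixtures $\int\mu_y\,\nu(dy)$ with $\nu$ invariant for $\phi_t$.

\smallskip
{\bf iii)} The first order OAC, with an arbitrary positive constant, implies [H.1] and [H.2]. Under it, Corollary \ref{cor:OAC} shows that $\nu\mapsto\int\mu_y\,\nu(dy)$ is a bijection. It also shows that the basin of attraction of $\mu_p$, for a zero $p$ of $V_0$, is exactly the set of $x$ with $\phi_tx\to p$. Thus \cite[Theorem 7.9]{CCDO} is replaced by an equivalence that holds under a small part of its hypotheses.

\smallskip
The proofs rest on short-time estimates in the distance $\rho$ that are uniform in the starting point, although the coefficients are unbounded and the leaves may degenerate. The smoothing estimate follows Kusuoka's method \cite{Kus}. Our uniform form of the Stroock--Varadhan theorem \cite{SV} uses adapted approximations of the noise, an idea from \cite{Mac,MS}. Non-explosion along curves is handled as in \cite{Li}. The contraction argument is that of Hairer and Mattingly \cite{HM}, with the distance to a deterministic trajectory in place of a Lyapunov function, and $\mu_y$ is obtained by the pull-back construction usual for non-autonomous equations \cite{FQZ}. The constants $C$ and $\lambda$ are not explicit. Estimates that deteriorate at infinity, such as those of \cite{CDO}, lie outside our characterisation.

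\subsection{Organisation of the paper}
Sections \ref{sec:not} and \ref{sec:pre} contain the notation, the geometry and the assumptions. Section \ref{sec:unif} states the estimates that hold for every UFG diffusion. The main theorems are stated and proved in Section \ref{sec:long}. Section \ref{sec:OAC} treats the OAC and gives examples. Appendix \ref{app:tech} contains two technical lemmas, and Appendix \ref{app:proofs} contains the proofs for Sections \ref{sec:pre} and \ref{sec:unif}.

\section{Notation}\label{sec:not}
Vector fields are identified with first order operators. We write $\nabla V$ for the Jacobian matrix of $V$, so that $[V,W]=\nabla W\,V-\nabla V\,W$. The bounded Borel functions on $\R^N$ form the space $B_b$. We set $\tv{\nu}=\sup\{|\nu(f)|:\|f\|_\infty\le1\}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Invariant measures are always probability measures. Topological notions refer to the Euclidean topology. The constant $C$ may change from line to line but never depends on the initial datum.

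We put $\phi_t=e^{tV_0}$ for $t\in\R$, and $\omega(x)$ is the set of limit points of $\phi_tx$ as $t\to\infty$. For a bounded measurable control $u$ with values in $\R^d$, we let $\Phi^u_tx$ be the solution of
\[
\dot z=V_0(z)+\sum_{i=1}^du^i_tV_i(z),\qquad z_0=x,
\]
and we set $\Rea^K_T(x)=\{\Phi^u_Tx:\ |u_t|\le K\text{ for }t\in[0,T]\}$.

\section{Preliminaries and Assumptions}\label{sec:pre}

\subsection{The UFG condition}
The weight $\|\alpha\|$ of a finite word $\alpha$ in the letters $0,\dots,d$ is its number of letters plus its number of zeros. Concatenation is denoted by $*$. Let $\A$ be the set of non-empty words whose first letter is not $0$, and let $\A_m=\{\alpha\in\A:\|\alpha\|\le m\}$. Define $V_{[i]}=V_i$ for $1\le i\le d$, and $V_{[\alpha*j]}=[V_{[\alpha]},V_j]$ for $0\le j\le d$.

\begin{definition}[UFG condition]\label{def:UFG}
Smooth, globally Lipschitz fields $V_0,\dots,V_d$ satisfy the UFG condition at level $m$ if the fields $V_{[\alpha]}$, $\alpha\in\A_m$, grow at most linearly and
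\[
V_{[\alpha*j]}=\sum_{\beta\in\A_m}\varphi_{\alpha,j,\beta}V_{[\beta]},\qquad\alpha\in\A_m,\ 0\le j\le d .
\]
Here the $\varphi_{\alpha,j,\beta}$ are smooth, and are bounded together with their first and second derivatives along the fields $V_{[\gamma]}$, $\gamma\in\A_m$.
\end{definition}

These requirements follow from Definition 3.1 and the standing assumption [SA.1] of \cite{CCDO}. Words beginning with $0$, which are allowed there, only repeat the same fields up to sign or give zero. The It\^o coefficients of \eqref{SDE} are smooth and grow at most linearly, so $X_t$ does not explode and $\cP_t$ is Feller.

Let $(e_\alpha)$ be the standard basis of $\R^{\A_m}$, and let $\V(x)$ be the matrix with $\V(x)e_\alpha=V_{[\alpha]}(x)$. Define square matrices $\Gamma_j(x)$ by $\Gamma_je_\alpha=\sum_\beta\varphi_{\alpha,j,\beta}e_\beta$. The UFG condition then reads
\begin{equation}\label{struct}
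\nabla V_j\,\V-V_j\V=\V\,\Gamma_j,\qquad0\le j\le d,
\end{equation}
where $V_j\V$ is the entrywise derivative of $\V$ along $V_j$. The matrices $\Gamma_j$ are not unique. We can arrange either of the following normalisations, and we never need both at once:
\begin{align}
\Gamma_je_\alpha&=e_{\alpha*j}&&\text{whenever }\|\alpha*j\|\le m;\label{N1}\\
\Gamma_je_i&=-\Gamma_ie_j&&\text{for }1\le i,j\le d.\label{N2}
\end{align}
For \eqref{N2}, replace $\Gamma_je_i$ by $\frac12(\Gamma_je_i-\Gamma_ie_j)$.

\subsection{Geometry}
An absolutely continuous curve $\gamma$ is \emph{horizontal}, with control $v\in L^1$, if $\dot\gamma=\V(\gamma)v$ almost everywhere. Its length is $\int|v|$. Let $\rho(x,y)\in[0,\infty]$ be the infimum of the lengths of horizontal curves from $x$ to $y$. The \emph{leaf} of $x$ is
\[
S_x=\{y:\rho(x,y)<\infty\}.
\]
This is the orbit of $x$ under the fields $V_{[\alpha]}$ in the sense of Sussmann \cite{Sus}, and hence the integral manifold denoted by $S_x$ in \cite{CCDO}. Indeed, the fields are tangent to every orbit, so by uniqueness for ODEs the orbit containing $\gamma(t)$ is locally constant in $t$.

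\begin{lemma}\label{lem:geom}
Under the UFG condition there is a constant $L$ for which the following hold.
\begin{itemize}
\item[i)] The function $\rho$ is lower semicontinuous. If $\rho(x,y)<\infty$, some horizontal curve $\gamma:[0,1]\to\R^N$ from $x$ to $y$ has $|v|\equiv\rho(x,y)$. The sets $\Rea^K_T(x)$ are compact.
\item[ii)] $|x-y|\le(1+|x|)(e^{L\rho(x,y)}-1)$. In particular, closed $\rho$-balls are compact and leaves are Borel sets.
\item[iii)] For $t\in\R$ we have $\nabla\phi_t(x)\V(x)=\V(\phi_tx)G_t(x)$, with $G_t$ continuous and $|G_t|\le e^{L|t|}$. Hence $\rho(\phi_tx,\phi_ty)\le e^{L|t|}\rho(x,y)$ and $\phi_tS_x=S_{\phi_tx}$. If $|u|\le K$, then $\rho(\Phi^u_tx,\Phi^u_ty)\le e^{L(1+K)t}\rho(x,y)$.
\item[iv)] If $\dot z=V_0(z)+\V(z)v_t$, then $\rho(z_t,\phi_tz_0)\le e^{Lt}\int_0^t|v_s|\,ds$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:geom}.
\end{proof}

Part ii) has a consequence that we use several times.
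\begin{equation}\label{tight}
\text{If }\sup_n\E\rho(Y_n,Z_n)<\infty,\text{ then }(Y_n)\text{ is tight if and only if }(Z_n)\text{ is tight.}
\end{equation}
For $f\in B_b$ we define two seminorms, with suprema over the pairs such that $0<\rho(x,y)<\infty$:
\[
\Lip(f)=\sup\frac{|f(x)-f(y)|}{\rho(x,y)},\qquad[f]=\sup\frac{|f(x)-f(y)|}{1+\rho(x,y)} .
\]
Then $[f]\le\min\{\Lip(f),2\|f\|_\infty\}$. Moreover $|V_{[\alpha]}f|\le\Lip(f)$ for $\alpha\in\A_m$, wherever the derivative exists.

\subsection{Assumptions}
The UFG condition is assumed throughout the paper. The following conditions are assumed only where stated.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{itemize}
\item[{\bf[H.1]}] There are $T,K>0$ such that $\rho(\phi_Tx,\phi_Ty)\le\frac12\rho(x,y)+K$ for all $x,y$.
\item[{\bf[H.2]}] For all $R,\eps>0$ there are $T,K>0$ such that $\rho\big(\Rea^K_T(x),\Rea^K_T(y)\big)\le\eps$ whenever $\rho(x,y)\le R$.
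\end{itemize}
\end{hypothesis}

\begin{note}\label{note:hyp}
Both conditions concern only pairs of points in the same leaf, so they allow the flow to be unstable across the leaves. Condition [H.2] is automatic when $m=1$, that is, when the noise is elliptic along the leaves. To see this, let $\gamma$ be the curve of Lemma \ref{lem:geom} i). By Lemma \ref{lem:geom} iii), the curve $z_t=\phi_t\gamma(t)$ solves $\dot z=V_0(z)+\V(z)G_t(\gamma(t))v_t$. Hence $\phi_1y\in\Rea^K_1(x)\cap\Rea^K_1(y)$ with $K=e^LR$. \hfill$\Box$
\end{note}

\section{Uniform estimates for UFG diffusions}\label{sec:unif}
The three propositions of this section need only the UFG condition. All their constants are independent of the starting point. The proofs are in Appendix \ref{app:proofs}.

\begin{prop}\label{prop:mom}
Almost surely, $X^{(x)}_t\in S_{\phi_tx}$ for all $t\ge0$. For every $T>0$ there is $C_T$ such that, for $t\le T$,
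\[
\|\rho(X^{(x)}_t,\phi_tx)\|_2\le C_T,\qquad\E\rho(X_t^{(x)},X_t^{(y)})\le C_T\,\rho(x,y).
\]
In the second inequality both solutions are driven by the same Brownian motion.
\end{prop}

In \cite[Proposition 5.3]{CCDO} the process is located in the closure of a leaf. Proposition \ref{prop:mom} shows that it never reaches the boundary of that leaf.

\begin{prop}\label{prop:smooth}
There is $C$ such that $\Lip(\cP_1f)\le C[f]$ for all $f\in B_b$. In particular, $\tv{p_1^x-p_1^y}\le2C\rho(x,y)$.
\end{prop}

For unbounded coefficients, the smoothing estimates used in \cite{CO,CCDO} are only locally uniform in $x$. The global bound is what allows us to dispense with tightness.

\begin{prop}\label{prop:supp}
Let $T,\eps>0$.
\begin{itemize}
\item[i)] For every $K$ there is $\delta>0$ such that $\PP\big(\rho(X_T^{(x)},\Phi^u_Tx)\le\eps\big)\ge\delta$ for all $x$ and all controls with $|u|\le K$.
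\item[ii)] There is $K$ such that $\PP\big(\rho(X^{(x)}_T,\Rea^K_T(x))\le\eps\big)\ge3/4$ for all $x$.
\end{itemize}
\end{prop}

\section{Long-time behaviour of UFG diffusions: general case}\label{sec:long}

\subsection{Loss of memory}
We first show that, under [H.1], the diffusion stays at bounded mean distance from the noiseless trajectory for all time.

\begin{lemma}\label{lem:track}
Assume {\rm[H.1]}. There are $K_0,c>0$ such that, for all $t\ge0$ and all $x,y$,
\begin{equation}\label{diss}
\rho(\phi_tx,\phi_ty)\le K_0\big(e^{-ct}\rho(x,y)+1\big).
\end{equation}
Moreover, $\ell:=\sup_{t\ge0,\,x\in\R^N}\E\rho(X_t^{(x)},\phi_tx)$ is finite.
\end{lemma}
\begin{proof}
Iterating [H.1] and using Lemma \ref{lem:geom} iii) gives \eqref{diss}. Let $a_t=\E\rho(X_t,\phi_tx)$. We have
\[
\rho(X_{t+s},\phi_{t+s}x)\le\rho(X_{t+s},\phi_sX_t)+\rho(\phi_sX_t,\phi_s\phi_tx).
\]
The Markov property and Proposition \ref{prop:mom} therefore give $a_{t+T}\le C_T+\frac12a_t+K$. Since $a_t\le C_T$ for $t\le T$, we obtain $\ell\le2(C_T+K)$.
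\end{proof}

\begin{theorem}\label{thm:main}
Under the UFG condition the following statements are equivalent.
\begin{itemize}
\item[(a)] Conditions {\rm[H.1]} and {\rm[H.2]} hold.
\item[(b)] There are $C,\lambda>0$ such that $\Lip(\cP_tf)\le Ce^{-\lambda t}\Lip(f)$ for all $t\ge1$ and $f\in B_b$.
\item[(c)] There are $C,\lambda>0$ such that $\Lip(\cP_tf)\le Ce^{-\lambda t}[f]$ for all $t\ge1$ and $f\in B_b$.
\item[(d)] There are $C,\lambda>0$ and probability measures $(\mu_y)_{y\in\R^N}$ such that $\sup_y\int\rho(y,z)\,\mu_y(dz)<\infty$ and
\begin{equation}\label{shadow}
\tv{p_t^x-\mu_{\phi_ty}}\le Ce^{-\lambda t}\big(1+\rho(x,y)\big)\qquad\text{for all }t\ge0\text{ and }x,y\in\R^N.
\end{equation}
\end{itemize}
When they hold, the family $(\mu_y)$ is unique and weakly continuous in $y$. It satisfies $\mu_y(S_y)=1$ and $\mu_y\cP_t=\mu_{\phi_ty}$.
\end{theorem}

\begin{proof}
Since $[f]\le\Lip(f)$, (c) implies (b). In Steps 1--3 we assume (a) and prove (c), (d) and the final assertions. In Steps 4 and 5 we show that each of (b) and (d) implies (a).

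\smallskip
$\bullet$ \emph{Step 1}: for every $R>0$ there are $T_1>0$ and $\delta\in(0,1)$ such that
\begin{equation}\label{overlap}
\tv{p_t^x-p_t^y}\le2(1-\delta)\qquad\text{if }\rho(x,y)\le R\text{ and }t\ge T_1 .
\end{equation}
By Proposition \ref{prop:smooth}, choose $\eps$ such that $\tv{p_1^a-p_1^b}\le1$ whenever $\rho(a,b)\le3\eps$. Take $T$ and $K$ from [H.2], and let $\delta_0$ be the corresponding constant of Proposition \ref{prop:supp} i). Independent solutions started at $x$ and $y$ are within distance $3\eps$ at time $T$ with probability at least $\delta_0^2$. Hence $\tv{p_{T+1}^x-p_{T+1}^y}\le2-\delta_0^2$. The left side of \eqref{overlap} is non-increasing in $t$, so the claim follows.

\smallskip
$\bullet$ \emph{Step 2}: there are $C,\lambda>0$ such that
\begin{equation}\label{contr}
[\cP_tf]\le Ce^{-\lambda t}[f],\qquad t\ge0,\ f\in B_b .
\end{equation}
Put $K_1=K_0+2\ell$. By Lemma \ref{lem:track} and the triangle inequality, \emph{every} coupling $(Y,Z)$ of $p_t^x$ and $p_t^y$ satisfies
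\begin{equation}\label{anycoupling}
\E\rho(Y,Z)\le K_0e^{-ct}\rho(x,y)+K_1 .
\end{equation}
Apply Step 1 with $R=4K_1$. Fix $T\ge T_1$ such that $K_0e^{-cT}\le1/2$. Let $\beta=\delta/(2K_1)$, and define $[f]_\beta$ like $[f]$ but with denominator $1+\beta\rho$.

Let $r=\rho(x,y)<\infty$, and let $(Y,Z)$ be a maximal coupling of $p_T^x$ and $p_T^y$. Then
\[
|\cP_Tf(x)-\cP_Tf(y)|\le[f]_\beta\Big(\PP(Y\ne Z)+\beta\big(\tfrac r2+K_1\big)\Big).
\]
If $r\le R$, then by \eqref{overlap} the last factor is at most
\[
1-\tfrac\delta2+\tfrac{\beta r}2\le\big(1-\tfrac\delta2\big)(1+\beta r).
\]
If $r>R$, it is at most
\[
1+\tfrac34\beta r\le\frac{1+3\beta K_1}{1+4\beta K_1}\,(1+\beta r).
\]
So $\cP_T$ is a strict contraction for $[\,\cdot\,]_\beta$. This seminorm is equivalent to $[\,\cdot\,]$, and \eqref{anycoupling} gives $[\cP_tf]\le C[f]$ for $t\le T$. This proves \eqref{contr}.

\smallskip
$\bullet$ \emph{Step 3}: proof of (c) and (d). By Proposition \ref{prop:smooth}, $\Lip(\cP_tf)\le C[\cP_{t-1}f]$. Together with \eqref{contr} this gives (c).

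Fix $y$ and let $0\le s\le s'$. Let $Z$ be the solution at time $s'-s$ started from $\phi_{-s'}y$. Then $\E\rho(Z,\phi_{-s}y)\le\ell$, and therefore
\[
|\cP_{s'}f(\phi_{-s'}y)-\cP_sf(\phi_{-s}y)|=|\E\,\cP_sf(Z)-\cP_sf(\phi_{-s}y)|\le Ce^{-\lambda s}(1+\ell)[f].
\]
Hence $p_s^{\phi_{-s}y}$ converges in total variation, as $s\to\infty$, to a probability measure $\mu_y$, and
\begin{equation}\label{pullback}
\sup_y\tv{p_s^{\phi_{-s}y}-\mu_y}\le Ce^{-\lambda s}.
\end{equation}
Apply \eqref{pullback} at the point $\phi_ty$ with $s=t$, and combine it with \eqref{contr}. This gives \eqref{shadow}. Lemma \ref{lem:track} gives $\int\rho(y,z)\,\mu_y(dz)\le\ell$, and so $\mu_y(S_y)=1$.

For $f$ bounded and continuous, $y\mapsto\mu_y(f)$ is a uniform limit of the continuous functions $y\mapsto\cP_sf(\phi_{-s}y)$, so it is continuous. Next, $\mu_y\cP_t=\lim_sp_{s+t}^{\phi_{-s}y}=\mu_{\phi_ty}$. Finally, any family satisfying \eqref{shadow} also satisfies \eqref{pullback}, which proves uniqueness.

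\smallskip
$\bullet$ \emph{Step 4}: each of (b) and (d) implies [H.1]. Assume (b), and choose $T\ge1$ with $Ce^{-\lambda T}\le1/2$. The function $f=\min\{\rho(\phi_Tx,\cdot),n\}$ is Borel and has $\Lip(f)\le1$. By Proposition \ref{prop:mom},
\[
\cP_Tf(x)\le C_T,\qquad\cP_Tf(y)\ge f(\phi_Ty)-C_T .
\]
Letting $n\to\infty$, we get $\rho(\phi_Tx,\phi_Ty)\le\frac12\rho(x,y)+2C_T$.

Now assume (d), and let $k\ge1$ be a bound for $\int\rho(y,z)\,\mu_y(dz)$. Each $\mu_a$ gives mass at least $3/4$ to the $\rho$-ball of radius $4k$ around $a$. So if $\tv{\mu_a-\mu_b}\le1/2$, the balls around $a$ and $b$ meet, and $\rho(a,b)\le8k$. By \eqref{shadow},
\[
\tv{\mu_{\phi_Tx}-\mu_{\phi_Ty}}\le Ce^{-\lambda T}\big(2+\rho(x,y)\big).
\]
For large $T$ it follows that $\rho(x,y)\le16k$ implies $\rho(\phi_Tx,\phi_Ty)\le8k$. Cutting a minimising curve into pieces of length at most $16k$ gives [H.1] with $K=8k$.

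\smallskip
$\bullet$ \emph{Step 5}: each of (b) and (d) implies [H.2]. Let $R,\eps>0$. Under either assumption there is $T$ such that
\begin{equation}\label{close}
|\cP_Tg(x)-\cP_Tg(y)|<\tfrac12\qquad\text{whenever }\rho(x,y)\le R,\ \ 0\le g\le1,\ \ \Lip(g)\le1/\eps .
\end{equation}
Take $K$ from Proposition \ref{prop:supp} ii) for these $T$ and $\eps$. Suppose that $\rho(x,y)\le R$ but $\rho(\Rea_T^K(x),\Rea_T^K(y))>3\eps$. Define
\[
g(z)=\min\Big\{1,\ \eps^{-1}\big(\rho(z,\Rea^K_T(x))-\eps\big)^+\Big\}.
\]
This function is Borel by Lemma \ref{lem:geom} i), and $\Lip(g)\le1/\eps$. It equals $0$ within distance $\eps$ of $\Rea_T^K(x)$, and $1$ within distance $\eps$ of $\Rea_T^K(y)$. Hence $\cP_Tg(x)\le1/4$ and $\cP_Tg(y)\ge3/4$, contradicting \eqref{close}. So [H.2] holds with $3\eps$ in place of $\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{note}
Statement (c) gives $|V_{[\alpha]}\cP_tf(x)|\le Ce^{-\lambda t}\|f\|_\infty$ for $t\ge1$ and $\alpha\in\A_m$, uniformly in $x$. This is a global form of the estimate for which the OAC was introduced in \cite{CO}. Taking $y=x$ in \eqref{shadow} gives \eqref{intro}. If $y$ is a periodic point of the flow, then $t\mapsto\mu_{\phi_ty}$ is a periodic family of laws, and it attracts every initial datum in $S_y$ exponentially fast. \hfill$\Box$
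\end{note}

\subsection{Convergence to equilibria}
Call a leaf $S$ \emph{invariant} if $\phi_tS=S$ for all $t$. This holds if $\vp(\bar x)=0$ at some point $\bar x\in S$. Indeed, in that case $V_0(\bar x)=\V(\bar x)v$ for some $v$, and so
\[
V_0(\phi_t\bar x)=\nabla\phi_t(\bar x)V_0(\bar x)=\V(\phi_t\bar x)G_t(\bar x)v .
\]
Thus the trajectory of $\bar x$ is horizontal, and $\phi_tS=S_{\phi_t\bar x}=S$.

\begin{theorem}\label{thm:basin}
Assume {\rm[H.1]} and {\rm[H.2]}.
\begin{itemize}
\item[i)] A leaf $S$ carries an invariant measure if and only if it is invariant. This measure $\mu^S$ is then unique, and $p_t^x\to\mu^S$ exponentially fast in total variation for each $x\in S$.
\item[ii)] The family $(p_t^x)_{t\ge0}$ is tight if and only if $(\phi_tx)_{t\ge0}$ is bounded. In all cases, the probability measures that are weak limit points of $p_t^x$ as $t\to\infty$ are exactly the $\mu_y$ with $y\in\omega(x)$.
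\item[iii)] The laws $p_t^x$ converge weakly to a probability measure if and only if $(\phi_tx)_{t\ge0}$ is bounded and $\omega(x)$ has finite $\rho$-diameter. In that case $\omega(x)$ lies in an invariant leaf $S$, and the limit is $\mu^S$.
\end{itemize}
\end{theorem}

\begin{proof}
i) If $\pi$ is invariant and $\pi(S)=1$, then $\pi(\phi_tS)=1$ by Proposition \ref{prop:mom}. Hence $\phi_tS=S$. Conversely, let $S$ be invariant and let $x\in S$. By \eqref{contr},
\[
\tv{p^x_{n+1}-p^x_n}\le Ce^{-\lambda n}\big(1+\ell+\rho(x,\phi_1x)\big).
\]
So $p_n^x$ converges exponentially fast to a probability measure $\mu^S$ carried by $S$. By \eqref{contr}, the limit does not depend on $x\in S$. Dominated convergence then gives $\pi\cP_n\to\mu^S$ for every probability measure $\pi$ carried by $S$. This proves uniqueness, and the choice $\pi=p_r^x$ gives $\mu^S\cP_r=\mu^S$. Lastly, $\tv{p_t^x-\mu^S}$ is non-increasing in $t$.

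ii) By \eqref{tight} and Lemma \ref{lem:track}, a sequence $p^x_{t_n}$ is tight if and only if $\phi_{t_n}x$ is bounded. If $t_n\to\infty$ and $\phi_{t_n}x\to y$, then $p^x_{t_n}\to\mu_y$ by \eqref{intro} and the continuity of $y\mapsto\mu_y$. Both assertions follow.

iii) Suppose that $p_t^x\to\mu$. By ii), the trajectory is bounded and $\mu_y=\mu$ for all $y\in\omega(x)$. For $y,y'\in\omega(x)$ we get
\[
\rho(y,y')\le\int\big(\rho(y,z)+\rho(z,y')\big)\,\mu(dz)\le2\ell .
\]
Conversely, suppose that the trajectory is bounded and that $\omega(x)$ has $\rho$-diameter $k<\infty$. Since $\phi_{-s}\omega(x)=\omega(x)$, estimate \eqref{shadow} gives
\[
\tv{\mu_y-\mu_{y'}}\le Ce^{-\lambda s}(2+k)\qquad\text{for }y,y'\in\omega(x),\ s\ge0 .
\]
So $\mu_y$ is constant on $\omega(x)$, and $p_t^x$ converges by ii). The limit is invariant because $\mu_y\cP_t=\mu_{\phi_ty}$, and it is carried by the leaf that contains $\omega(x)$. Part i) identifies it.
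\end{proof}

Part iii) describes the basin of attraction of every invariant measure. A measure that is not carried by a single leaf has an empty basin, but it may still govern time averages. For a probability measure $\nu$ on $\R^N$, set
\[
\Pi\nu=\int\mu_y\,\nu(dy).
\]
The map $\Pi$ is affine and weakly continuous. We call a Borel set \emph{saturated} if it is a union of leaves.

\begin{theorem}\label{thm:inv}
Assume {\rm[H.1]} and {\rm[H.2]}.
\begin{itemize}
\item[i)] $\Pi$ maps the invariant measures of $\phi_t$ onto the invariant measures of $\cP_t$.
\item[ii)] The measures $\nu$ and $\Pi\nu$ agree on saturated sets. Two invariant measures of $\cP_t$ that agree on saturated sets are equal.
\item[iii)] For every $x\in\R^N$ and $f\in B_b$, almost surely,
\[
\lim_{T\to\infty}\frac1T\int_0^T\big(f(X_t^{(x)})-\mu_{\phi_tx}(f)\big)\,dt=0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
i) We have $(\Pi\nu)\cP_t=\Pi((\phi_t)_*\nu)$, so $\Pi\nu$ is invariant when $\nu$ is. Conversely, let $\pi$ be invariant for $\cP_t$. Integrating \eqref{intro} against $\pi$ gives
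\[
\tv{\pi-\Pi((\phi_t)_*\pi)}\le Ce^{-\lambda t}.
\]
If $X_0$ has law $\pi$, then so does $X_t$, and $\E\rho(X_t,\phi_tX_0)\le\ell$. By \eqref{tight}, the measures $(\phi_t)_*\pi$, $t\ge0$, are tight. Their averages over $[0,T]$ therefore have a weak limit point $\nu$ as $T\to\infty$. This measure is invariant for $\phi_t$, and $\Pi\nu=\pi$.

ii) The first claim holds because $\mu_y(S_y)=1$. For $f\in B_b$, let $f^*=\limsup_n\frac1n\sum_{k<n}\cP_kf$. This function is Borel, and it is constant on leaves by \eqref{contr}. If $\pi$ is invariant, Birkhoff's theorem for the stationary sequence $f(X_k)$ and dominated convergence give $\pi(f)=\pi(f^*)$. The right side depends only on the values of $\pi$ on saturated sets.

iii) Let $g_t$ be the integrand and let $s\le t$. By the Markov property and \eqref{shadow},
\[
|\E[g_t\mid\mathcal F_s]|\le Ce^{-\lambda(t-s)}\|f\|_\infty\big(1+\rho(X_s,\phi_sx)\big).
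\]
Hence $|\E g_sg_t|\le C\|f\|_\infty^2e^{-\lambda(t-s)}$, and $\E\big(\frac1T\int_0^Tg_t\,dt\big)^2\le C\|f\|_\infty^2/T$. The Borel--Cantelli lemma gives convergence along $T=n^2$. Since $g$ is bounded, this implies convergence as $T\to\infty$.
\end{proof}

\begin{note}
It is shown in \cite[Theorem 7.12]{CCDO} that an invariant measure of $\cP_t$ projects to a measure on the space of leaves that is invariant under the induced flow. Theorem \ref{thm:inv} shows that, under Hypothesis \ref{hyp}, this projection is injective. Its range consists of the projections of the invariant measures of $\phi_t$. \hfill$\Box$
\end{note}

\section{Long-time behaviour of UFG diffusions: the Obtuse Angle Condition}\label{sec:OAC}
Consider the following condition: for some $\lambda_0>0$ and all $x,\xi\in\R^N$,
\begin{equation}\label{OAC}
\sum_{\alpha\in\A_m}\big(\xi\cdot V_{[\alpha*0]}(x)\big)\big(\xi\cdot V_{[\alpha]}(x)\big)\le-\lambda_0\sum_{\alpha\in\A_m}\big(\xi\cdot V_{[\alpha]}(x)\big)^2 .
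\end{equation}
The OAC of \cite{CCDO} requires this inequality for each $\alpha$ separately, and with $\lambda_0$ large. Here any $\lambda_0>0$ is allowed.

\begin{corollary}\label{cor:OAC}
Assume \eqref{OAC}. Then $\rho(\phi_tx,\phi_ty)\le e^{-\lambda_0t}\rho(x,y)$ for $t\ge0$, and Theorems \ref{thm:main}, \ref{thm:basin} and \ref{thm:inv} apply. In addition:
\begin{itemize}
\item[i)] $\Pi$ is an affine bijection from the invariant measures of $\dot x=V_0(x)$ onto those of \eqref{SDE}.
\item[ii)] Each invariant leaf $S$ contains exactly one zero $p$ of $V_0$, and $\mu^S=\mu_p$.
\item[iii)] The laws $p_t^x$ converge weakly to a probability measure if and only if $\phi_tx$ converges. The basin of attraction of $\mu_p$ is $\{x:\phi_tx\to p\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Fix $x$. Let $J_t=\nabla\phi_t(x)$ and $\xi_t=(J_t^{-1})^T\xi_0$. Then
\[
\frac{d}{dt}\,\xi_t\cdot V_{[\alpha]}(\phi_tx)=-\xi_t\cdot V_{[\alpha*0]}(\phi_tx).
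\]
By \eqref{OAC}, it follows that $|\V(\phi_tx)^T\xi_t|\ge e^{\lambda_0t}|\V(x)^T\xi_0|$. Equivalently,
\[
|(J_t\V(x))^T\xi|\le e^{-\lambda_0t}|\V(\phi_tx)^T\xi|\qquad\text{for all }\xi\in\R^N .
\]
These are the support functions of two ellipsoids. Hence every vector $J_t\V(x)v$ can be written as $\V(\phi_tx)v'$ with $|v'|\le e^{-\lambda_0t}|v|$. The choice of $v'$ of least norm is measurable in $(x,v)$. So $\phi_t$ maps a horizontal curve to a horizontal curve that is shorter by the factor $e^{-\lambda_0t}$. This proves the contraction. It gives [H.1], and also [H.2] with zero controls.

i) Only injectivity remains to be shown. For $g$ continuous with compact support, let $g^*=\limsup_n\frac1n\sum_{k<n}g\circ\phi_k$. By the contraction and Lemma \ref{lem:geom} ii), $g^*$ is constant on leaves. If $\nu$ is invariant for $\phi_t$, then Birkhoff's theorem and Theorem \ref{thm:inv} ii) give $\nu(g)=\nu(g^*)=(\Pi\nu)(g^*)$. So $\Pi\nu$ determines $\nu$.

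ii) and iii) By the contraction, a non-empty set of finite $\rho$-diameter that is mapped onto itself by every $\phi_t$ is a single zero of $V_0$. For the same reason, a leaf contains at most one zero. Both statements now follow from Theorem \ref{thm:basin}.
\end{proof}

The assumptions of Corollary \ref{cor:OAC} are among those of \cite[Theorem 7.9]{CCDO}, and its criterion is exact. It therefore covers every initial datum to which that theorem applies. The next proposition returns to the curve $e^{t\vp}x$ used there. If the dimension of the leaves does not drop in the limit, the convergence of this one curve is enough.

\begin{prop}\label{prop:perp}
Assume {\rm[H.1]} and {\rm[H.2]}. Let $\zeta$ be an integral curve of $\vp$ with $\zeta_0=x$ and $\zeta_t\to\bar x$. Suppose that $\V$ has the same rank at $\bar x$ and at every point of the curve. Then $S_{\bar x}$ is invariant and $p_t^x\to\mu^{S_{\bar x}}$ weakly.
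\end{prop}
\begin{proof}
We have $\dot\zeta=V_0(\zeta)-\V(\zeta)v$ with $v=\V(\zeta)^+V_0(\zeta)$, where $\V^+$ is the pseudo-inverse. Pseudo-inversion is continuous on matrices of a fixed rank, so $v$ is bounded. Lemma \ref{lem:geom} iv) and the recursion in the proof of Lemma \ref{lem:track} give $k:=\sup_t\rho(\zeta_t,\phi_tx)<\infty$. Thus the trajectory $\phi_tx$ is bounded. By lower semicontinuity, $\rho(\bar x,y)\le k$ for all $y\in\omega(x)$. Now apply Theorem \ref{thm:basin} iii).
\end{proof}

\begin{note}
The rank of $\V$ is constant for the non-autonomous hypoelliptic equations of \cite[Section 6]{CCDO}. So Proposition \ref{prop:perp} gives the convergence asserted in \cite[Theorem 6.6]{CCDO} without the tightness assumption and for any $\lambda_0>0$. The next example shows that the rank condition cannot simply be omitted. \hfill$\Box$
\end{note}

\begin{example}[Random spirals]
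In polar coordinates $(r,\vartheta)$ on $\R^2$, let $U=r\pa_r+\pa_\vartheta$ and
\[
V_1=\frac{r^2}{(1+r^2)^2}\,U,\qquad V_0=\frac{1-r^2}{1+r^2}\,U+2\pa_\vartheta .
\]
These fields are smooth and Lipschitz on $\R^2$, and
\[
[V_1,V_0]=-\frac{2(1+r^4)}{(1+r^2)^2}\,V_1 .
\]
So the UFG condition holds with $m=1$, and \eqref{OAC} holds with $\lambda_0=1$. The leaves are the origin and the spirals on which $\vartheta-\log r$ is constant.

One computes $\vp=\pa_\vartheta-r\pa_r$. This field is linear, and all its integral curves converge to the origin. The flow $\phi_t$, on the other hand, has the unit circle as a limit cycle of period $\pi$, and this cycle attracts every $x\neq0$. Hence $p_t^x$ converges for no $x\ne0$. Instead it approaches the $\pi$-periodic family $\mu_{\phi_ty}$ exponentially fast, where $y$ is the point of $S_x$ on the unit circle. There are exactly two ergodic invariant measures, namely $\delta_0$ and the average of $\mu_y$ over the circle. In this example the flow of $V_0$ predicts the asymptotics and the flow of $\vp$ does not. \hfill$\Box$
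\end{example}

\begin{example}[Langevin dynamics with arbitrary forcing]
Let $W$ be a smooth Lipschitz field on $\R^k$. Let $F:\R\times\R^k\to\R$ be smooth and bounded, with bounded derivatives. Consider
\[
dq=p\,dt,\qquad dp=\big(F(q,\zeta)-q-p\big)\,dt+\sqrt2\,dB_t,\qquad d\zeta=W(\zeta)\,dt .
\]
Here $V_1=\pa_p$ and $[V_1,V_0]=\pa_q-\pa_p$, and the UFG condition holds with $m=3$. The leaves are the planes of constant $\zeta$, and on them $\rho$ is given by a fixed norm. The OAC of \cite{CCDO} fails because $[V_1,V_0]$ is not a multiple of $V_1$.

The difference $\chi$ between the $q$-components of two trajectories of $V_0$ started in the same leaf satisfies $|\ddot\chi+\dot\chi+\chi|\le2\|F\|_\infty$. This gives [H.1]. For [H.2], leave one trajectory uncontrolled. Steer the other so that $\chi$ is the cubic polynomial with the given initial data and with $\chi(1)=\dot\chi(1)=0$. The required control is bounded by $C(1+R)$.

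Our theorems therefore hold for every $W$, including chaotic ones. The process converges in law if and only if $\zeta_t$ converges. Taking the $\zeta$-marginal is a bijection from the invariant measures of the SDE onto those of $W$. Injectivity is Theorem \ref{thm:inv} ii). For surjectivity, note that $(q,p)$ stays bounded under $\phi_t$, so Krylov--Bogolyubov averaging lifts each invariant measure of $W$ to one of $\phi_t$. \hfill$\Box$
\end{example}

\appendix

\section{Some technical results}\label{app:tech}

\subsection{Comparison of solutions}
Fix a time interval $[0,T]$. A \emph{driver} is an $\R^d$-valued process $w_t=\sigma B_t+\int_0^tb_s\,ds$, where $\sigma\in\R$ and $b$ is progressively measurable with $\E\exp(q\int_0^T|b_s|\,ds)<\infty$ for all $q>0$. We write $X[x,w]$ for the solution of
\[
dX=V_0(X)\,dt+\sum_iV_i(X)\circ dw^i,\qquad X_0=x .
\]
It does not explode, since the coefficients in It\^o form grow at most linearly. For $a\in\R^d$ we write $\hat a=\sum_ia^ie_i\in\R^{\A_m}$.

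\begin{lemma}\label{lem:var}
Let $w$ and $Y$ be drivers, and let $\gamma:[0,1]\to\R^N$ be horizontal with bounded control $v$. For $\theta\in[0,1]$ put $w^\theta=w+\theta Y$ and $X^\theta=X[\gamma(\theta),w^\theta]$. Let $\xi^\theta$ be a jointly measurable version of the solution of
\begin{equation}\label{xi}
d\xi=\Gamma_0(X^\theta)\xi\,dt+\sum_i\Gamma_i(X^\theta)\xi\circ dw^{\theta,i}+d\hat Y,\qquad\xi_0=v(\theta).
\end{equation}
Then, almost surely, $\rho(X^0_t,X^1_t)\le\int_0^1|\xi_t^\theta|\,d\theta<\infty$ for all $t\le T$.
\end{lemma}

\begin{proof}
The It\^o form of \eqref{xi} involves only the bounded matrices $\Gamma_j$ and $V_i\Gamma_i$, $i\ge1$. Let $\Lambda_t=\int_0^t(1+|b_s|+|b'_s|)\,ds$, where $b$ and $b'$ are the drifts of $w$ and $Y$. For $c$ large, It\^o's formula and the Burkholder--Davis--Gundy inequality bound all moments of $\sup_te^{-c\Lambda_t}(1+|\xi_t^\theta|^2)$, uniformly in $\theta$. By the Cauchy--Schwarz inequality,
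\[
\Xi:=\int_0^1\sup_{t\le T}|\xi^\theta_t|\,d\theta<\infty\quad\text{almost surely}.
\]

Multiply $V_0,\dots,V_d$ by a smooth, compactly supported function equal to $1$ on the ball of radius $R$. The truncated equation has a solution that is smooth in $\theta$ and in the initial point \cite[Chapter 4]{Kun}. Start it at $\gamma(\theta)$, and let $\tau_R$ be the first time at which it leaves the ball for some $\theta\in[0,1]$. Up to $\tau_R$ it is a version of $X^\theta$ that is Lipschitz in $\theta$.

For almost every $\theta$, the derivative $\eta=\pa_\theta X^\theta$ solves, up to $\tau_R$,
\[
d\eta=\nabla V_0(X^\theta)\eta\,dt+\sum_i\nabla V_i(X^\theta)\eta\circ dw^{\theta,i}+\sum_iV_i(X^\theta)\circ dY^i,\qquad\eta_0=\V(\gamma(\theta))v(\theta).
\]
By \eqref{struct} and the Stratonovich chain rule, $\V(X^\theta)\xi^\theta$ solves the same linear equation. So the two processes coincide. By Fubini's theorem, almost surely and for all $t\le\tau_R\wedge T$, the curve $\theta\mapsto X_t^\theta$ is horizontal with control $\xi^\theta_t$.

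Lemma \ref{lem:geom} ii) now gives $1+|X^\theta_t|\le e^{L\Xi}(1+\sup_{s\le T}|X^0_s|)$ for such $t$. The right side does not depend on $R$. Hence, almost surely, $\tau_R>T$ for all large integers $R$.
\end{proof}

\subsection{Perturbation by a fast Ornstein--Uhlenbeck process}

\begin{lemma}\label{lem:OU}
Let $A\ge1$, $h\in(0,1]$ and $\kappa=A^2/h^2$. Let $Y$ solve $dY=-\kappa Y\,dt+\sqrt2\,dB$ with $Y_0=0$. Put $w_t=\int_0^t(u_s+a\kappa Y_s)\,ds$, where $a\in\{0,1\}$ and $u$ is deterministic with $|u|\le K$. Then, for every $x$,
\begin{equation}\label{onestep}
\E\rho\big(X_h[x,w],X_h[x,w+Y]\big)\le\frac{\sqrt d}{A}\,h+C_{A,K}\,h^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the normalisation \eqref{N2} and apply Lemma \ref{lem:var} with a constant curve. Here
\[
dw^\theta=\big(u+(a-\theta)\kappa Y\big)\,dt+\sqrt2\,\theta\,dB .
\]
The It\^o correction in \eqref{xi} is $\sum_j\big(\theta^2(V_j\Gamma_j+\Gamma_j^2)\xi+\theta\,\Gamma_je_j\big)\,dt$. By \eqref{N2},
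\[
\Gamma_je_j=0,\qquad\sum_jY^j\Gamma_j\hat Y=\sum_{i,j}Y^iY^j\Gamma_je_i=0 .
\]
Therefore $\eta=\xi^\theta-\hat Y$ starts from $0$ and satisfies
\[
d\eta=Q_t(\eta+\hat Y)\,dt+(a-\theta)\kappa\sum_jY^j\Gamma_j\eta\,dt+\sqrt2\,\theta\sum_j\Gamma_j(\eta+\hat Y)\,dB^j,
\]
where $Q=\Gamma_0+\sum_j\big(u^j\Gamma_j+\theta^2(V_j\Gamma_j+\Gamma_j^2)\big)$ is bounded by $C(1+K)$. Up to a local martingale, this gives
\[
d|\eta|^2\le\big((c\kappa|Y|+C_K)|\eta|^2+C_K|Y|^2\big)\,dt .
\]
Set $\Lambda=\int_0^h(c\kappa|Y_s|+C_K)\,ds$. Each $Y_s$ is a centred Gaussian vector whose covariance is a multiple of the identity, at most $\kappa^{-1}I$. Hence
\[
\E\,e^{-\Lambda}|\eta_h|^2\le C_K\int_0^h\E|Y_s|^2\,ds\le C_K\,d\,h/\kappa\le C_K\,d\,h^3 .
\]
Let $\mathcal N$ be a standard Gaussian vector in $\R^d$. By Jensen's inequality and $h\sqrt\kappa=A$,
\[
\E\,e^{\Lambda}\le e^{C_K}\sup_{s\le h}\E\,e^{ch\kappa|Y_s|}\le e^{C_K}\,\E\,e^{cA|\mathcal N|}.
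\]
The Cauchy--Schwarz inequality gives $\E|\eta_h|\le C_{A,K}h^{3/2}$, uniformly in $\theta$ and $x$. Finally, $\E|Y_h|\le\sqrt{d/\kappa}=\sqrt d\,h/A$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section \ref{sec:pre}}\label{app:geom}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
The inequality in ii) follows from the linear growth of $\V$ and Gronwall's lemma.

For i), let $x_n\to x$ and $y_n\to y$ with $\rho(x_n,y_n)\le r$. After reparametrisation by length, $x_n$ and $y_n$ are joined by horizontal curves on $[0,1]$ with $|v_n|\le r+1/n$. These curves are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge uniformly, and their controls converge weakly-$*$. The limit is a horizontal curve from $x$ to $y$ with $|v|\le r$. This proves lower semicontinuity. Taking constant sequences gives the minimiser. The same argument shows that $\Rea_T^K(x)$ is compact.

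For iii), let $z_t=\Phi_t^ux$, and let $G$ solve $\dot G=(\Gamma_0+\sum_iu^i\Gamma_i)(z_t)\,G$ with $G_0=I$. By \eqref{struct}, $\V(z_t)G_t$ solves the variational equation along $z$. Hence $\nabla\Phi^u_t(x)\V(x)=\V(z_t)G_t$, with $|G_t|\le e^{L(1+K)|t|}$. So $\Phi_t^u$ maps horizontal curves to horizontal curves and multiplies lengths by at most this factor. For $u=0$ the argument also applies to negative times.

For iv), the curve $s\mapsto\phi_{t-s}z_s$ joins $\phi_tz_0$ to $z_t$. By iii) it is horizontal with control $G_{t-s}(z_s)v_s$.
\end{proof}

\subsection{Proofs of Section \ref{sec:unif}}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Apply Lemma \ref{lem:var} with $w=0$, $Y=\sqrt2B$ and the constant curve at $x$. Then $X^0_t=\phi_tx$ and $X^1_t=X_t^{(x)}$. In It\^o form, \eqref{xi} is an affine equation with bounded coefficients, so $\|\xi_t^\theta\|_2\le C_T$. This proves the first two assertions.

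For the last one, take $w=\sqrt2B$, $Y=0$ and the minimising curve from $x$ to $y$. Now \eqref{xi} is linear, and $\E|\xi^\theta_t|\le C_T|v(\theta)|=C_T\rho(x,y)$.
\end{proof}

The next proof uses a theorem of Kusuoka and Stroock \cite[Theorem A.6]{KS}, in the following form. Put $w^0_t=t$ and $w^i=\sqrt2B^i$. For words $\beta$ in the letters $0,\dots,d$, define
\[
I_\emptyset=1,\qquad I_{j*\beta}(t)=-\int_0^tI_\beta(s)\circ dw^j_s .
\]
Let $\Theta$ be the least eigenvalue of the matrix $\big(\int_0^1I_\beta I_{\beta'}\,ds\big)_{\|\beta\|,\|\beta'\|\le m-1}$. Then
\begin{equation}\label{KS}
\PP(\Theta\le\eps)\le C_p\,\eps^p\qquad\text{for all }\eps>0,\ p\ge1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We use the normalisation \eqref{N1}. All constants are independent of $x$ and of the truncation radius $R\ge1$.

\smallskip
$\bullet$ \emph{Step 1}: truncation. Let $\chi\in C_c^\infty(\R^N)$ take values in $[0,1]$ and equal $1$ on the unit ball. Put $\chi_R=\chi(\cdot/R)$. For $\alpha\in\A_m$ and $i\ge1$, the fields $V_{[\alpha]}$ and $\nabla V_{[\alpha]}V_i=\nabla V_i\,V_{[\alpha]}-V_{[\alpha*i]}$ grow at most linearly. Hence $V_{[\alpha]}\chi_R$ and $V_iV_{[\alpha]}\chi_R$ are bounded uniformly in $R$.

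Let $\tilde X$ solve \eqref{SDE} with $V_i$ replaced by $\chi_RV_i$ for $i\ge1$. Let $\tilde\cP_t$ be its semigroup, and let $\tau$ be its exit time from the ball of radius $R$. On $[0,1]$ the process $\tilde X$ stays in a deterministic compact set. So the standard results on flows and Malliavin derivatives apply \cite[Section 2.2]{Nua}.

The fields $\chi_RV_i$ satisfy \eqref{struct} with the matrices $\tilde\Gamma_i$ defined by $\tilde\Gamma_ie_\alpha=\chi_R\Gamma_ie_\alpha+(V_{[\alpha]}\chi_R)e_i$. Define matrices $G$ and $H$ by $G_0=H_0=I$ and
\begin{align*}
dG&=\Gamma_0(\tilde X)G\,dt+\sqrt2\sum_i\tilde\Gamma_i(\tilde X)G\circ dB^i,\\
dH&=-H\Gamma_0(\tilde X)\,dt-\sqrt2\sum_iH\Gamma_i(\tilde X)\circ dB^i .
\end{align*}
Then $H_t=G_t^{-1}$ for $t\le\tau$. The It\^o forms of these equations have bounded coefficients. So $G$, $G^{-1}$ and $H$ have moments of every order, bounded uniformly on $[0,1]$. By \eqref{struct}, the Jacobian $J_t$ of $x\mapsto\tilde X_t$ and the Malliavin derivative of $\tilde X_t$ satisfy
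\begin{equation}\label{JD}
J_t\V(x)=\V(\tilde X_t)G_t,\qquad D^i_r\tilde X_t=\sqrt2\,\chi_R(\tilde X_r)\,\V(\tilde X_t)G_tG_r^{-1}e_i\quad(r\le t).
\end{equation}
The It\^o coefficients of the equation for $H$ are $-\sqrt2\,\Gamma_i$ and $-\Gamma_0+\sum_i(\Gamma_i^2-\chi_RV_i\Gamma_i)$. If $Q$ is one of them, its derivatives along the $V_{[\beta]}$ are bounded. By \eqref{JD}, $|D_rQ(\tilde X_t)|\le C|G_t|\,|G_r^{-1}|$. The linear equation for $D_rH_t$ then gives
\begin{equation}\label{DH}
\sup_{r,t\le1}\|D_rH_t\|_p\le C_p\qquad\text{for all }p\ge1 .
\end{equation}

\smallskip
$\bullet$ \emph{Step 2}: the matrix $\Mal=\sum_{i=1}^d\int_0^1H_se_i(H_se_i)^T\,ds$ satisfies $\|\Mal^{-1}\|_p\le C_p$ for all $p$. We have
\[
H_te_\alpha=e_\alpha-\sum_{j=0}^d\int_0^tH_s\Gamma_j(\tilde X_s)e_\alpha\circ dw^j_s .
\]
By \eqref{N1}, the integrand equals $H_se_{\alpha*j}$ as long as $\|\alpha*j\|\le m$. Iterating until this fails, we get
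\[
H_te_i=\sum_{\|\beta\|\le m-1}I_\beta(t)\,e_{i*\beta}+r_i(t).
\]
The remainder $r_i$ is a finite sum of iterated integrals of weight at least $m$, with innermost integrands $H\Gamma_j(\tilde X)e_\alpha$. Converting them to It\^o form introduces only the bounded matrices $\Gamma_j$ and $\chi_RV_j\Gamma_j$ with $j\ge1$. Hence $\|r_i(t)\|_p\le C_pt^{m/2}$ for $t\le1$.

Every word of $\A_m$ can be written in exactly one way as $i*\beta$ with $1\le i\le d$ and $\|\beta\|\le m-1$. So, for all unit vectors $z$ and each $t\le1$, Brownian scaling gives
\[
z^T\Mal z\ge\frac12\sum_i\int_0^t\Big(\sum_\beta z_{i*\beta}I_\beta(s)\Big)^2ds-\sum_i\int_0^t|r_i(s)|^2\,ds\ge\tfrac12t^m\Theta_t-R_t .
\]
Here $\Theta_t$ has the law of $\Theta$, and $\|R_t\|_p\le C_pt^{m+1}$. Neither variable depends on $z$. By \eqref{KS} and Markov's inequality,
\[
\PP\big(\lambda_{\min}(\Mal)\le\tfrac14t^{m+1/2}\big)\le\PP(\Theta\le t^{1/2})+\PP\big(R_t\ge\tfrac14t^{m+1/2}\big)\le C_p\,t^{p/2}.
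\]
Since $t\in(0,1]$ and $p$ are arbitrary, the claim follows.

\smallskip
$\bullet$ \emph{Step 3}: integration by parts. For $v\in\R^{\A_m}$, set $k^i_r=2^{-1/2}(H_re_i)^T\Mal^{-1}v$. By \eqref{DH} and Step 2, $k$ has norm at most $C|v|$ in $\mathbb D^{1,2}(L^2([0,1];\R^d))$. Its Skorokhod integral therefore satisfies $\|\delta(k)\|_2\le C|v|$ \cite[Proposition 1.3.1]{Nua}. By \eqref{JD},
\[
\langle D\tilde X_1,k\rangle=\V(\tilde X_1)G_1\tilde\Mal\Mal^{-1}v,\qquad\tilde\Mal=\sum_i\int_0^1\chi_R(\tilde X_r)G_r^{-1}e_i(H_re_i)^T\,dr .
\]
The matrix $\tilde\Mal$ has bounded moments, and $\tilde\Mal=\Mal$ on $\{\tau>1\}$. For $f\in C_c^\infty(\R^N)$, duality gives
\[
\nabla\tilde\cP_1f(x)\cdot\V(x)v=\E\big[f(\tilde X_1)\delta(k)\big]+\E\big[\nabla f(\tilde X_1)\cdot\V(\tilde X_1)G_1(I-\tilde\Mal\Mal^{-1})v\big].
\]
The right side is bounded in absolute value by
\[
C|v|\Big(\big(\tilde\cP_1(f^2)(x)\big)^{1/2}+\|\V^T\nabla f\|_\infty\,\PP_x(\tau\le1)^{1/2}\Big).
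\]
Integrate this along the minimising curve $\gamma$ from $x$ to $y$, and let $R\to\infty$. Since \eqref{SDE} does not explode, dominated convergence gives
\begin{equation}\label{L2}
|\cP_1f(x)-\cP_1f(y)|\le C\rho(x,y)\int_0^1\big(\cP_1(f^2)(\gamma(\theta))\big)^{1/2}\,d\theta .
\end{equation}
This extends to all $f\in B_b$ by approximation in $L^2\big(p_1^x+p_1^y+\int_0^1p_1^{\gamma(\theta)}d\theta\big)$.

Now let $\rho(x,y)\le1$, and apply \eqref{L2} to $f-f(\phi_1x)$. For $z=\gamma(\theta)$, Proposition \ref{prop:mom} and Lemma \ref{lem:geom} iii) give
\[
\|f(X_1^{(z)})-f(\phi_1x)\|_2\le[f]\,\big(1+\|\rho(X^{(z)}_1,\phi_1z)\|_2+e^L\big)\le C[f].
\]
Thus $|\cP_1f(x)-\cP_1f(y)|\le C[f]\rho(x,y)$. The restriction $\rho(x,y)\le1$ is removed by subdividing a minimising curve.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:supp}]
Let $\eta>0$, to be chosen later, and let $K$ be given (in part ii) we use Lemma \ref{lem:OU} with $u=0$). Choose first $A$ large and then $h=T/n$ small, so that the right side of \eqref{onestep} is at most $\eta h/2$. Put $t_j=jh$.

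\smallskip
$\bullet$ \emph{Proof of i)}. Use Lemma \ref{lem:OU} with $a=0$, so that $X_h[x,w]=\Phi_h^ux$. By Markov's inequality, the solution driven by
\[
w+Y=\sqrt2B+\int_0^\cdot(u_s-\kappa Y_s)\,ds
\]
is within distance $\eta h$ of $\Phi_h^ux$ at time $h$, with probability at least $1/2$.

Let $\mathsf Q$ and $\mathsf W$ be the laws of $w+Y$ and of $\sqrt2B$ on $C([0,h];\R^d)$. By Girsanov's theorem $\mathsf Q\ll\mathsf W$, so the solution is the same functional of the driver under both laws. The relative entropy of $\mathsf Q$ with respect to $\mathsf W$ is at most
\[
\tfrac14\,\E\int_0^h|u_s-\kappa Y_s|^2\,ds\le\tfrac h2(K^2+d\kappa)=:\mathsf H .
\]
The entropy inequality states that $\mathsf Q(F)\log(1/\mathsf W(F))\le\mathsf H+\log2$ for every event $F$. It gives
\[
\PP\big(\rho(X_h^{(x)},\Phi^u_hx)\le\eta h\big)\ge\delta_1:=\tfrac14e^{-2\mathsf H}
\]
for all $x$ and all $|u|\le K$.

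By the Markov property, the corresponding event occurs on all the intervals $[t_j,t_{j+1}]$ with probability at least $\delta_1^n$. On this event Lemma \ref{lem:geom} iii) gives $\rho(X_T^{(x)},\Phi_T^ux)\le e^{L(1+K)T}\eta T$. This is at most $\eps$ when $\eta$ is small enough.

\smallskip
$\bullet$ \emph{Proof of ii)}. On each interval $[t_j,t_{j+1})$, let $Y$ be the Ornstein--Uhlenbeck process of Lemma \ref{lem:OU}, restarted from $0$ at time $t_j$. Set $U=\kappa Y$ and $Z_t=\Phi^U_tx$. Write $X_{s,t}(z)$ for the solution of \eqref{SDE} at time $t$ started from $z$ at time $s$.

With $a=1$ and $u=0$ we have $w+Y=\sqrt2B$ in Lemma \ref{lem:OU}. Conditioning on $\mathcal F_{t_j}$, we obtain
\[
\E\rho\big(X_{t_j,t_{j+1}}(Z_{t_j}),Z_{t_{j+1}}\big)\le\eta h .
\]
The points $X_{t_j,T}(Z_{t_j})$, $0\le j\le n$, form a chain from $X_T^{(x)}$ to $Z_T$. Conditioning on $\mathcal F_{t_{j+1}}$ and using the last inequality of Proposition \ref{prop:mom}, we get
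\[
\E\rho(X^{(x)}_T,Z_T)\le\sum_{j<n}\E\rho\Big(X_{t_{j+1},T}\big(X_{t_j,t_{j+1}}(Z_{t_j})\big),\,X_{t_{j+1},T}(Z_{t_{j+1}})\Big)\le C_T\,\eta\,T .
\]
Choose $\eta$ so that this is at most $\eps/8$. The process $U$ is almost surely bounded on $[0,T]$ and does not depend on $x$. So we can choose $K$, independently of $x$, with $\PP(\sup_{t\le T}|U_t|>K)\le1/8$. Then, with probability at least $3/4$, both $Z_T\in\Rea_T^K(x)$ and $\rho(X_T^{(x)},Z_T)\le\eps$.
\end{proof}

\end{document}
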